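\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title[Amalgam Anosov representations]{A short proof of proper discontinuity for amalgam Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}

\newcommand{\X}{\mathbb{X}(\Gamma, G)}
\newcommand{\Xa}{\mathbb{X}_{\mathrm{A}}(\Gamma, G)}
\newcommand{\Xaa}{\mathbb{X}_{\mathrm{A^2}}(\Gamma, G)}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{abstract}
Canary, Lee and Stover showed that the amalgam Anosov representations of a one-ended, torsion-free hyperbolic group $\Gamma$ make up an open set on which $\Out(\Gamma)$ acts properly discontinuously. We give a short proof of their theorem which uses neither the Sela--Levitt description of $\Out(\Gamma)$ nor proper discontinuity on spaces of Anosov representations. It combines a pigeonhole argument, based on Paulin's finiteness theorem, with the observation that an automorphism which is inner on enough overlapping subgroups is inner.
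\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the action $\phi(\rho)=\rho\circ\phi^{-1}$ of the outer automorphism group of a hyperbolic group $\Gamma$ on the quotient space
\[
\X=\Hom(\Gamma,G)/G,
\]
where $G$ is a semisimple Lie group acting by conjugation. The model result is Fricke's theorem on the action of a mapping class group on Teichm\"uller space. Its extension to higher rank says that $\Out(\Gamma)$ acts properly discontinuously on the open set $\Xa$ of Anosov representations, a class introduced by Labourie \cite{Labourie} (see Guichard--Wienhard \cite[Cor.\ 5.4]{GW} and Canary \cite[Thm.\ 6.2]{Canary}).

Canary, Lee and Stover \cite{CLS} discovered that, for one-ended groups, it is enough to impose the Anosov condition on a few subgroups. Their \emph{amalgam Anosov} representations are Anosov on the Fuchsian vertex groups of the JSJ splitting and on one ``registering'' free subgroup for each cyclic vertex (see Definition \ref{def:aa}). Such a representation need not be discrete or faithful. We give a simpler proof of their main theorem.

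\begin{Theorem}[Canary--Lee--Stover {\cite[Thm.\ 1.1]{CLS}}]\label{thm:main}
Suppose that the hyperbolic group $\Gamma$ is one-ended and torsion-free, and that the semisimple Lie group $G$ has finite center. The amalgam Anosov representations then form an open, $\Out(\Gamma)$-invariant set $\Xaa\subset\X$, and
\begin{enumerate}
\item $\Xa\subset\Xaa$;
\item $\Out(\Gamma)$ acts properly discontinuously on $\Xaa$.
\end{enumerate}
\end{Theorem}

The substance of the theorem is (2). The original proof starts from the theorem of Sela \cite{Sela} and Levitt \cite{Levitt} that $\Out(\Gamma)$ is virtually a central extension of a product of mapping class groups by a group of twists. It decomposes the twist group as a direct sum, embeds finite index subgroups of the summands in the outer automorphism groups of registering subgroups, and applies to each piece a strengthened form of proper discontinuity for Anosov representations.

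We use none of these ingredients. Instead, we take a sequence of automorphisms violating (2) and show that two of its terms define the same outer class. There are two steps.
\begin{itemize}
\item \emph{Pigeonhole.} Let $\Lambda$ be a noncyclic vertex group or one of the given registering subgroups. If the sequence moves $\Lambda$ through only finitely many conjugacy classes of subgroups, then a subsequence is constant on $\Lambda$ up to conjugation (Lemma \ref{lem:pigeonhole}).
\item \emph{Gluing.} An automorphism that is a conjugation on each noncyclic vertex group can send a registering subgroup to only finitely many conjugacy classes. If it is also a conjugation on the registering subgroups, then all the conjugating elements coincide, and it is inner (Lemma \ref{lem:gluing}).
\end{itemize}

Apart from the JSJ splitting and the stability of Anosov representations, the one substantial input to this argument is the relative form of Paulin's finiteness theorem. That theorem is already an ingredient of the Sela--Levitt theorem \cite[\S5]{Levitt}, and some form of it is unavoidable. Indeed, if $\Gamma$ has no cyclic splitting, then the trivial representation is amalgam Anosov, and (2) says exactly that $\Out(\Gamma)$ is finite.

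\medskip\noindent
\emph{Historical remarks:} Domains of discontinuity reaching beyond the convex cocompact representations go back to Minsky's work \cite{Minsky} on free groups. Registering subgroups, and the idea of treating them after the vertex groups, are due to Canary and Storm \cite{CS}, who worked with $3$-manifold groups and $G=\PSL_2(\mathbb C)$. Canary, Lee and Stover adapted these ideas to the present setting. We follow them in this order of argument, and we know of no earlier proof of Theorem \ref{thm:main} other than theirs. Our Section \ref{sec:basic} is essentially their proof of the easier assertions.

It is standard to detect divergence in an outer automorphism group by the lengths of finitely many elements; see Minsky \cite{Minsky} and Canary \cite[Prop.\ 2.3]{Canary}. Remfort-Aurat \cite[Thm.\ 1.6]{RA} showed that generators and their pairwise products suffice in every hyperbolic group. We use the same elements, and obtain what we need about them from Paulin's theorem, so that a single lemma covers rigid, Fuchsian and registering subgroups. Comparing conjugating elements across the edges of a tree is a familiar device in the study of twists; see Bass--Jiang \cite{BJ} and Levitt \cite[Prop.\ 2.2]{Levitt}.

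\medskip\noindent
\emph{Outline of the paper:} Sections \ref{sec:anosov} and \ref{sec:jsj} state the results that we quote. Section \ref{sec:basic} defines amalgam Anosov representations and proves openness, invariance and (1). Section \ref{sec:proof} proves (2).

\section{Anosov representations}\label{sec:anosov}

Throughout, $\Gamma$ and $G$ are as in Theorem \ref{thm:main}. In this section $\Lambda$ is any torsion-free hyperbolic group, with a word length $|\cdot|_\Lambda$. We use the same letter for a representation and its conjugacy class.

\subsection{Definition}

Let $\mu$ be the Cartan projection of $G$. A representation $\rho:\Lambda\to G$ is \emph{Anosov} if there are a simple restricted root $\alpha$ and constants $c,c'>0$ with
\[
\alpha(\mu(\rho(x)))\ge c\,|x|_\Lambda-c'\qquad\text{for all }x\in\Lambda.
\]
This now customary formulation is equivalent to being Anosov, in the sense of \cite{Labourie,GW}, for some pair of opposite proper parabolic subgroups; see Kapovich--Leeb--Porti \cite{KLP} or Bochi--Potrie--Sambarino \cite{BPS}. The condition is unchanged by conjugation in $G$ and by precomposition with an isomorphism. It passes to quasiconvex subgroups, since these are quasi-isometrically embedded.

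\subsection{Length estimates}

Fix a point $o$ in the symmetric space of $G$. For $x\in\Lambda$ and $g\in G$, consider the stable lengths
\[
\|x\|_\Lambda=\lim_{m\to\infty}\frac{|x^m|_\Lambda}{m},
\qquad
\ell(g)=\lim_{m\to\infty}\frac{d(o,g^mo)}{m}.
\]
Both are conjugation invariant. Since $\ell(g)\le d(o,go)$ and the projection $\Hom(\Gamma,G)\to\X$ is open, the function $\sigma\mapsto\ell(\sigma(\gamma))$ is locally bounded on $\X$ for each $\gamma\in\Gamma$. Hence
\begin{equation}\label{eq:upper}
\sup_{\sigma\in K}\ell(\sigma(\gamma))<\infty
\qquad\text{for all $\gamma\in\Gamma$ and all compact $K\subset\X$.}
\end{equation}

Lower bounds come from the stability of Anosov representations.

\begin{Theorem}[Labourie \cite{Labourie}, Guichard--Wienhard {\cite[Thms.\ 5.13, 5.14]{GW}}]\label{thm:stability}
If $\rho:\Lambda\to G$ is Anosov, there are an open neighborhood $V$ of $\rho$ in $\Hom(\Lambda,G)$ and a constant $J>0$ such that every $\sigma\in V$ is Anosov and satisfies $|x|_\Lambda\le J\,d(o,\sigma(x)o)+J$ for all $x\in\Lambda$.
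\end{Theorem}

Applying this inequality to the powers of $x$ gives
\begin{equation}\label{eq:lower}
\|x\|_\Lambda\le J\,\ell(\sigma(x))\qquad\text{for all }x\in\Lambda.
\end{equation}
By conjugation invariance, \eqref{eq:lower} holds on the image of $V$, which is an open neighborhood of $\rho$ in $\mathbb X(\Lambda,G)$.

\section{Hyperbolic groups and JSJ decompositions}\label{sec:jsj}

\subsection{Standard facts}

We need three classical properties of a torsion-free hyperbolic group $\Lambda$.
\begin{itemize}
\item[(H1)] The centralizer of a nontrivial element is infinite cyclic \cite[III.$\Gamma$.3.10]{BH}, and so is the unique maximal cyclic subgroup containing that element. It follows that noncyclic subgroups have trivial centralizer, and that roots are unique: if $x^m=y^m$ and $m\neq0$, then $x=y$.
\item[(H2)] For each $M$, the elements with $\|x\|_\Lambda\le M$ fall into finitely many conjugacy classes \cite[III.$\Gamma$.3.15]{BH}.
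\item[(H3)] If no two of the nontrivial elements $b_0,\dots,b_k$ commute, then for all large $N$ the elements $b_0^N,\dots,b_k^N$ freely generate a quasiconvex subgroup (see \cite[\S5.3]{Gromov} and \cite{Gitik}).
\end{itemize}
The last of these is the usual ping-pong argument. The quasigeodesic rays $N\mapsto b_i^{\pm N}$ have distinct endpoints, so a reduced word in the $b_i^{N}$ traces a broken geodesic whose Gromov products at the corners are bounded independently of $N$. Once $N$ is large, the sides are long and these paths are uniform quasigeodesics.

\subsection{Filling sets}

All actions on trees are simplicial and without inversions. We say that a subset $C$ of a group $\Delta$ \emph{fills} $\Delta$ if the following holds: whenever $\Delta$ acts on a tree with cyclic (possibly trivial) edge stabilizers and each element of $C$ fixes a vertex, the whole group $\Delta$ fixes a vertex. This depends only on the conjugacy classes represented in $C$.

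Every finitely generated group has a finite filling set. Indeed, by Serre's lemma \cite[I.6.5]{Serre}, a group generated by $s_1,\dots,s_r$ fixes a vertex as soon as each $s_i$ and each product $s_is_j$ does.

The next theorem combines Paulin's argument \cite{Paulin} with Rips theory \cite{BF}. The relative form stated here is the case of Guirardel--Levitt \cite[Thm.\ 1.5]{GL} with no parabolic subgroups and with $\mathcal H=\{\langle c\rangle: c\in C\}$; see also \cite[\S5]{Levitt}.

\begin{Theorem}[Paulin's theorem]\label{thm:paulin}
If a finite set $C$ fills a torsion-free hyperbolic group $\Delta$, then only finitely many elements of $\Out(\Delta)$ fix the conjugacy class of every element of $C$.
\end{Theorem}

\subsection{The JSJ tree}

Suppose that $\Gamma$ acts on a tree with infinite cyclic edge stabilizers, and write $\Gamma_v$ for the stabilizer of a vertex $v$. We call $v$, and the vertex group $\Gamma_v$,
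\begin{itemize}
\item \emph{cyclic} if $\Gamma_v$ is a maximal cyclic subgroup of $\Gamma$;
\item \emph{Fuchsian} if $\Gamma_v$ is the noncyclic fundamental group of a compact surface whose boundary subgroups are the stabilizers of the edges at $v$;
\item \emph{rigid} if $\Gamma_v$ is noncyclic, is not Fuchsian, and is filled by the generators of the stabilizers of the edges at $v$.
\end{itemize}

\begin{Theorem}[Sela \cite{Sela}, Bowditch \cite{Bowditch}; see also {\cite[\S\S2, 5]{Levitt}}]\label{thm:jsj}
The group $\Gamma$ acts with finite quotient on a canonical tree $T$, its JSJ tree, with the following properties.
\begin{enumerate}
\item Each vertex group is quasiconvex, and is cyclic, Fuchsian or rigid.
\item Each edge has infinite cyclic stabilizer and joins a cyclic vertex to a noncyclic one.
\item Each $\phi\in\Aut(\Gamma)$ induces an automorphism of $T$, also written $\phi$, such that $\phi(\gamma p)=\phi(\gamma)\phi(p)$ for all $\gamma\in\Gamma$ and $p\in T$.
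\end{enumerate}
\end{Theorem}

By (3), we have $\phi(\Gamma_v)=\Gamma_{\phi(v)}$, and $\phi$ preserves the three types. The tree may be a single vertex, which is Fuchsian if $\Gamma$ is a closed surface group and rigid otherwise. From now on, vertices and vertex groups are those of $T$.

\section{Basic properties of amalgam Anosov representations}\label{sec:basic}

Let $v$ be a cyclic vertex. A subgroup $H$ of $\Gamma$ \emph{registers} $v$ if, for some representatives $w_1,\dots,w_k$ of the $\Gamma_v$-orbits of neighbors of $v$, it is free on a basis
\[
a_0\in\Gamma_v,\quad a_1\in\Gamma_{w_1},\quad\dots,\quad a_k\in\Gamma_{w_k}.
\]
This is the definition of \cite[\S4]{CLS}, phrased in the tree. The $w_i$ correspond to the edges of $T/\Gamma$ at the image of $v$, and lifting these edges specifies which conjugates of the adjacent vertex groups are meant.

\begin{Definition}[\cite{CLS}]\label{def:aa}
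A representation $\rho:\Gamma\to G$ is \emph{amalgam Anosov} if it is Anosov on every Fuchsian vertex group, and every cyclic vertex is registered by a subgroup on which $\rho$ is Anosov.
\end{Definition}

The parabolic subgroups may vary from one restriction to another. If $H$ registers $v$, then $\phi(H)$ registers $\phi(v)$ for $\phi\in\Aut(\Gamma)$, and $\gamma H\gamma^{-1}$ registers $\gamma v$ for $\gamma\in\Gamma$. So the definition needs to be checked at only one vertex in each $\Gamma$-orbit.

\begin{Proposition}\label{prop:basic}
The set $\Xaa$ is open and $\Out(\Gamma)$-invariant, and it contains $\Xa$.
\end{Proposition}

\begin{proof}
Given $\rho\in\Xaa$, choose a vertex in each orbit. Let $\cL$ be the finite list consisting of the groups of the chosen Fuchsian vertices and, for each chosen cyclic vertex, one registering subgroup on which $\rho$ is Anosov. Restriction to a subgroup is continuous, so Theorem \ref{thm:stability} and \eqref{eq:lower} give an open neighborhood $U$ of $\rho$ in $\X$ and a constant $J$ such that, for all $\sigma\in U$ and $\Lambda\in\cL$,
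\begin{equation}\label{eq:U}
\sigma|_\Lambda\text{ is Anosov}\qquad\text{and}\qquad
\|x\|_\Lambda\le J\,\ell(\sigma(x))\quad\text{for all }x\in\Lambda.
\end{equation}
In particular $U\subset\Xaa$, which proves openness.

If $\rho$ is Anosov on $\Lambda$, then $\rho\circ\phi^{-1}$ is Anosov on $\phi(\Lambda)$. Invariance therefore follows from Theorem \ref{thm:jsj}(3).

An Anosov representation of $\Gamma$ is Anosov on every quasiconvex subgroup, including the Fuchsian vertex groups. It remains to register each cyclic vertex $v$ by a quasiconvex subgroup. With $w_1,\dots,w_k$ as above, let $b_0$ generate $\Gamma_v$ and pick $b_i\in\Gamma_{w_i}\smallsetminus\Gamma_v$ for $i\ge1$. Suppose that $b_i$ and $b_j$ commute, with $i<j$. By (H1), they have a common nontrivial power. This power fixes $v$: that is clear if $i=0$, and otherwise it fixes $w_i$ and $w_j$, whose midpoint is $v$. Thus $b_j$ centralizes a nontrivial element of $\Gamma_v$, and (H1) gives the contradiction $b_j\in\Gamma_v$. So (H3) applies, and $\langle b_0^N,\dots,b_k^N\rangle$ is the required subgroup for large $N$.
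\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Fix $\rho\in\Xaa$, and let $\cL$, $U$ and $J$ be as in \eqref{eq:U}.

\begin{Proposition}\label{prop:finite}
For each compact set $K\subset\X$, only finitely many $\phi\in\Out(\Gamma)$ satisfy $\phi(U)\cap K\neq\emptyset$.
\end{Proposition}

A compact set $R\subset\Xaa$ is covered by finitely many such neighborhoods $U$, so only finitely many $\phi\in\Out(\Gamma)$ satisfy $\phi(R)\cap K\ne\emptyset$. The case $K=R$ is proper discontinuity, and general $K$ gives the stronger statement \cite[Prop.\ 5.1]{CLS}. Thus Propositions \ref{prop:basic} and \ref{prop:finite} imply Theorem \ref{thm:main}.

Say that $\theta\in\Aut(\Gamma)$ is \emph{inner on} a subgroup $\Lambda$, with \emph{conjugator} $g\in\Gamma$, if $\theta(x)=gxg^{-1}$ for all $x\in\Lambda$. Being inner on $\Lambda$ depends only on the outer class of $\theta$. It also passes to conjugates of $\Lambda$, because $\theta(\gamma)g\gamma^{-1}$ is a conjugator on $\gamma\Lambda\gamma^{-1}$.

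\begin{Lemma}\label{lem:pigeonhole}
Let $K\subset\X$ be compact, and let $\{\phi_n\}$ be a sequence in $\Aut(\Gamma)$ with $\phi_n(U)\cap K\ne\emptyset$ for all $n$. Let $\Lambda$ be a rigid vertex group or a member of $\cL$. If the subgroups $\phi_n(\Lambda)$ lie in finitely many conjugacy classes, then, after passing to a subsequence, $\phi_m^{-1}\phi_n$ is inner on $\Lambda$ for all $m$ and $n$.
\end{Lemma}

\begin{proof}
Passing to a subsequence and composing with inner automorphisms, we may assume that all the $\phi_n(\Lambda)$ equal one group $\Delta$. We claim that $\Delta$ has a finite filling set $C$ such that the elements $\phi_n^{-1}(c)$, for $c\in C$ and $n\ge1$, lie in finitely many conjugacy classes of $\Lambda$.

If $\Lambda$ is a rigid vertex group, then so is $\Delta$. In each of them, the generators of the incident edge stabilizers form finitely many conjugacy classes, and $\phi_n^{-1}$ takes those of $\Delta$ to those of $\Lambda$ by Theorem \ref{thm:jsj}(3). Let $C$ consist of representatives of these classes in $\Delta$.

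If $\Lambda\in\cL$, let $C$ be any finite filling set of $\Delta$. Choose $\sigma_n\in U$ with $\sigma_n\circ\phi_n^{-1}\in K$. By \eqref{eq:U} and \eqref{eq:upper},
\[
\|\phi_n^{-1}(c)\|_\Lambda\le J\,\ell\big(\sigma_n(\phi_n^{-1}(c))\big)\le J\sup_{\sigma\in K}\ell(\sigma(c))<\infty,
\]
and the claim follows from (H2).

In either case, we may pass to a subsequence along which the $\Lambda$-conjugacy class of $\phi_n^{-1}(c)$ is constant for each $c\in C$. The automorphisms $\phi_n\phi_1^{-1}|_\Delta$ then fix the $\Delta$-conjugacy class of each $c\in C$. By Theorem \ref{thm:paulin}, infinitely many of them have the same image in $\Out(\Delta)$. For any two such indices $m$ and $n$, the maps $\phi_m|_\Lambda$ and $\phi_n|_\Lambda$ differ by a conjugation, so $\phi_m^{-1}\phi_n$ is inner on $\Lambda$.
\end{proof}

The second lemma is elementary and does not involve representations.

\begin{Lemma}\label{lem:gluing}
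Let $\mathcal I$ be the set of automorphisms of $\Gamma$ that are inner on every noncyclic vertex group.
\begin{enumerate}
\item If $H$ registers a cyclic vertex, then the subgroups $\theta(H)$, for $\theta\in\mathcal I$, lie in finitely many conjugacy classes.
\item If $\theta\in\mathcal I$, and every cyclic vertex is registered by a subgroup on which $\theta$ is inner, then $\theta$ is an inner automorphism of $\Gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\theta\in\mathcal I$. For a noncyclic vertex $w$, the conjugator $g_w$ of $\theta$ on $\Gamma_w$ is unique by (H1). Therefore
\begin{equation}\label{eq:equivariance}
g_{\gamma w}=\theta(\gamma)\,g_w\,\gamma^{-1}\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
If $w$ is a neighbor of a cyclic vertex $v$, then $\Gamma_v\cap\Gamma_w$ has finite index in $\Gamma_v$. Uniqueness of roots then gives
\begin{equation}\label{eq:roots}
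\theta(\gamma)=g_w\,\gamma\,g_w^{-1}\qquad\text{for all }\gamma\in\Gamma_v.
\end{equation}

(1) Let $H$ register $v$, with basis $a_0\in\Gamma_v$ and $a_i\in\Gamma_{w_i}$ for $1\le i\le k$. By \eqref{eq:roots}, the element $z_i=g_{w_1}^{-1}g_{w_i}$ centralizes $\Gamma_v$, so it belongs to $\Gamma_v$. We have
\[
g_{w_1}^{-1}\,\theta(H)\,g_{w_1}=\langle a_0,\ z_1a_1z_1^{-1},\ \dots,\ z_ka_kz_k^{-1}\rangle.
\]
Since $a_0$ is one of the generators, this group depends only on the images of $z_1,\dots,z_k$ in the finite group $\Gamma_v/\langle a_0\rangle$.

(2) Let $v$ be a cyclic vertex, and let $H$, with basis as above, be a subgroup registering $v$ on which $\theta$ has a conjugator $h$. The element $h^{-1}g_{w_i}$ commutes with $a_i$, and also with $a_0$ by \eqref{eq:roots}. As $\langle a_0,a_i\rangle$ is not cyclic, (H1) gives $g_{w_i}=h$. Any neighbor of $v$ has the form $\gamma w_i$ with $\gamma\in\Gamma_v$, and \eqref{eq:equivariance} and \eqref{eq:roots} show that $g_{\gamma w_i}=g_{w_i}=h$.

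Hence any two neighbors of a cyclic vertex have the same conjugator. Paths in $T$ alternate between cyclic and noncyclic vertices, so all the $g_w$ equal a single element $g$. Now \eqref{eq:equivariance} says that $\theta(\gamma)=g\gamma g^{-1}$ for all $\gamma\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Suppose that $\phi_1,\phi_2,\ldots\in\Aut(\Gamma)$ have distinct outer classes and that $\phi_n(U)\cap K\neq\emptyset$ for all $n$.

Automorphisms take vertex groups to vertex groups, and these form finitely many conjugacy classes. We may therefore apply Lemma \ref{lem:pigeonhole} in turn to each Fuchsian vertex group in $\cL$ and to one rigid vertex group from each conjugacy class. This yields a subsequence with $\phi_m^{-1}\phi_n\in\mathcal I$ for all $m$ and $n$.

Let $H\in\cL$ be a registering subgroup. By Lemma \ref{lem:gluing}(1), the groups $\phi_1^{-1}\phi_n(H)$ lie in finitely many conjugacy classes, and hence so do the groups $\phi_n(H)$. So we may also apply Lemma \ref{lem:pigeonhole} in turn to each such $H$. For the resulting subsequence, $\phi_1^{-1}\phi_2$ lies in $\mathcal I$ and is inner on every conjugate of every registering subgroup in $\cL$. These conjugates register all the cyclic vertices, so $\phi_1^{-1}\phi_2$ is inner by Lemma \ref{lem:gluing}(2). This contradicts the choice of the $\phi_n$, and Theorem \ref{thm:main} is proved.
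\end{proof}

\begin{Remark}
The Anosov condition enters this section only through the inequality in \eqref{eq:U}. If $\Lambda\in\cL$ is free, the set $C$ in Lemma \ref{lem:pigeonhole} may be taken to consist of a basis $s_1,\dots,s_r$ of $\Delta$ and the products $s_is_j$ with $i<j$. The inequality is then needed only for primitive elements of $\Lambda$, in keeping with the use of primitive-stable restrictions by Canary and Storm \cite{CS}.
\end{Remark}

\end{document}
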